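\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{rmk*}{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
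\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\rk}{rk}

\title{Frobenius maps and acyclicity in continuous dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the unit group of von Neumann's continuous ring over an arbitrary field is acyclic as a discrete group. In particular, all higher algebraic $K$-groups of this ring vanish.

The proof shows that the Frobenius map for the direct sum is invertible on homology, and plays it off against the Frobenius map for the tensor product. The same comparison gives a $\mathrm{II}_1$ factor whose unitary group is acyclic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

General linear groups in finite dimension have complicated homology, while in infinite dimension they have none. De la Harpe and McDuff \cite{HM} proved that the automorphism group of an infinite-dimensional vector space is acyclic, and so is the unitary group of a properly infinite von Neumann algebra. The underlying reason is that the object acted upon contains infinitely many disjoint copies of itself.

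Between these two situations lies von Neumann's \emph{continuous} dimension \cite{vN}. For a field $k$, let $\M_k$ be the completion of the union of the algebras
\[k\to M_2(k)\to M_4(k)\to\cdots,\qquad a\mapsto \begin{pmatrix}a&0\\0&a\end{pmatrix},\]
for the normalised rank metric. This is the algebraic counterpart of the hyperfinite $\mathrm{II}_1$ factor. Its finitely generated projective modules are classified by a real dimension, so no nonzero one contains even two disjoint copies of itself. The unit group $\GL_1(\M_k)$ is perfect by a theorem of Bernard and Schneider \cite{BS}. To our knowledge, the problem of computing its homology, or the $K$-theory of $\M_k$, has been open in every degree $\geq 2$.

We solve this problem in all degrees and over all fields. The following combines Theorem~\ref{thm:acyclic} and Corollary~\ref{cor:K}.

\begin{thmx}\label{A}
For every field $k$ and every $m\geq1$, the discrete group $\GL_m(\M_k)$ is acyclic. Consequently $K_n(\M_k)=0$ for all $n\geq1$.
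\end{thmx}

This is in contrast with what happens before completing. The dense subgroup $\bigcup_r\GL_{2^r}(k)$ is a telescope along the \emph{Frobenius map} $g\mapsto g\oplus g$. Ramzi and Yakerson \cite[Theorem C, Corollary 3.3]{RY} showed that it has the homology of a component of $K(k)[\frac12]$, which is very large for, say, $k=\mathbb C$.

Our method comes from their paper. They show that invertibility of the Frobenius puts strong constraints on a commutative monoid, and that the Frobenius multiplies homology classes by $p$ up to decomposables. Their telescope theorem does not apply to $\M_k$, because a completion is not a filtered colimit. Our main technical result is that the Frobenius is nevertheless still invertible on homology. The following is contained in Corollaries~\ref{cor:frob} and~\ref{cor:inj}.

\begin{thmx}\label{B}
Every unital $k$-algebra endomorphism of $\M_k$ induces an isomorphism on $H_*(\GL_1(\M_k))$. For every $p\geq 2$, the Frobenius map $X\mapsto X^{\oplus p}$ of the commutative monoid $\Proj(\M_k)^\simeq$ is a homology equivalence.
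\end{thmx}

To deduce Theorem~\ref{A}, we use a second Frobenius map, namely $g\mapsto g\otimes g$. In the first degree in which there is any homology, it doubles homology classes, and it does not change the dimension of the module acted upon. On the other hand, Theorem~\ref{B} implies that shrinking an automorphism to half the dimension halves its class. Therefore the sum
\[g\ \oplus\ g^{\otimes 2}\ \oplus\ g^{\otimes 4}\ \oplus\ \cdots,\qquad\text{with summands of dimensions }\tfrac12,\tfrac14,\tfrac18,\dots,\]
repeats the same homology class infinitely often inside a module of dimension $1$. This gives an Eilenberg swindle in finite dimension.

The last step is formal and also applies to operator algebras. Let $R$ be the hyperfinite $\mathrm{II}_1$ factor and $\omega$ a free ultrafilter on $\N$. The following is Theorem~\ref{thm:ultra}.

\begin{thmx}\label{C}
The unitary group of the $\mathrm{II}_1$ factor $R^\omega$ is acyclic.
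\end{thmx}

\begin{rmk*}
Theorem~\ref{A} extends to division rings of finite dimension over their centre (Corollary~\ref{cor:division}). We do not treat arbitrary division rings, and we do not decide whether the unitary group of $R$ itself is acyclic; see Question~\ref{ques}.
\end{rmk*}

\subsection*{Linear overview}
Section~\ref{sec:tame} introduces tame actions and shows that a generic automorphism can be added to a tame action without destroying tameness. Section~\ref{sec:frob} uses this to prove Theorem~\ref{B}. Section~\ref{sec:swindle} contains the swindle and the proof of acyclicity, and Section~\ref{sec:cons} draws consequences for $K$-theory and Hochschild homology. Section~\ref{sec:ultra} proves Theorem~\ref{C}; it can be read directly after Proposition~\ref{prop:criterion}.

\subsection*{Related work}
The earlier results that we know in continuous dimension concern the first homology group and commutators. For continuous rings, see \cite{BS} and \cite{TW}; for $\mathrm{II}_1$ factors, see \cite{Br} and \cite{FH}. Infinite sums of pieces of geometrically decreasing size are used in degree one in \cite{Fa,FH,BS}. Swindles for acyclicity go back to Mather \cite{Ma} and Wagoner \cite{Wa}.

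Our use of Baire category is modelled on the theory of generic tuples \cite{KR,BBM}, and complexes of generic tuples are used to compute cohomology in \cite{MN}. The diagonal argument in the proof of Theorem~\ref{thm:invertible} is a relative and higher-degree form of the familiar proof that a Polish group with a comeagre conjugacy class is perfect. Lemma~\ref{lm:kunneth} is an integral, lowest-degree form of \cite[Proposition 5.12]{RY}.

\subsection*{Notation}
We fix a field $k$ and write $\M=\M_k$. Algebras and their homomorphisms are unital and $k$-linear, and tensor products of vector spaces are over $k$. Groups are discrete when we take homology, and coefficients are $\Z$. A group $G$ is \emph{acyclic} if $H_n(G)=0$ for all $n\geq1$. We write $F_q$ for the free group of rank $q$, and $\N=\{1,2,\dots\}$.

A ring has \emph{stable rank one} if, whenever $a'a+r=1$, there is an element $y$ such that $a+yr$ is a unit. This holds for finite-dimensional algebras and for unit-regular rings. It passes to matrix rings and finite products, and it can be checked modulo a nilpotent ideal.

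\section{Tame actions in continuous dimension}\label{sec:tame}

A family of endomorphisms of an $\M$-module need not come from matrices over $k$. In this section we single out the families that do so piecewise, and we prove that there are many of them (Proposition~\ref{prop:generic}). We begin by recalling the ring.

\begin{cons}
For a countably infinite set $I$, the algebraic tensor product $\bigotimes_{i\in I}M_2(k)$ is a union of matrix algebras. Let $\rk$ be the rank of a matrix divided by its size, and let $\M(I)$ be the completion for the metric $\rk(a-b)$. Thus $\M=\M(\N)$, and an injection $I\to J$ induces an isometric homomorphism $\M(I)\to\M(J)$. For a division ring $D$, we define $\M_D$ in the same way as the completion of $\bigcup_r M_{2^r}(D)$.
\end{cons}

We use the following classical facts. See \cite{vN} and \cite[Chapters 9 and 19]{Go} for the first two, and \cite{Ha,AC} for the third.

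\begin{thm}[von Neumann]\label{thm:vN}
Let $D$ be a division ring.
\begin{enumerate}
\item The ring $\M_D$ is unit-regular.
\item There is an additive function $\dim$ on finitely generated projective right $\M_D$-modules with $\dim(a\M_D)=\rk(a)$. It induces a bijection from the set of isomorphism classes to $\R_{\geq0}$.
\item For all $m\geq1$, the algebra $M_m(\M)$ is isomorphic to $\M$.
\end{enumerate}
\end{thm}

From now on, an \emph{$\M$-module} means a finitely generated projective right module. By regularity, the kernel and image of a map of $\M$-modules are direct summands, and so are finite sums and intersections of direct summands. The \emph{rank} of a map is the dimension of its image. It is subadditive, does not increase under composition, and makes each $\Hom_\M(X,Y)$ a complete metric space. In particular, a series of maps with summable ranks converges.

\begin{lm}\label{lm:E}
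Let $E$ be a finite-dimensional algebra with radical $J$.
\begin{enumerate}
\item If $E=D$ is a division algebra, then $D\otimes\M\cong\M_D$.
\item The ring $E\otimes\M$ has stable rank one.
\item If $E$ is local and $c\in E\otimes\M$ is not in $J\otimes\M$, then $xcy=1\otimes e$ for some $x,y\in E\otimes \M$ and some nonzero idempotent $e\in\M$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $d_1,\dots,d_s$ be a basis of $D$, and let $a=\sum d_i\otimes a_i\in D\otimes M_N(k)=M_N(D)$. Then $\rk a\leq\sum\rk a_i$. The regular representation $D\subset M_s(k)$ turns $a$ into an $s\times s$ block matrix over $k$, whose unnormalised rank is $s$ times that of $a$. Each $a_i$ is a linear combination of the $s^2$ blocks, so $\rk a_i\leq s^3\rk a$. The rank metric is therefore equivalent to the coordinatewise one, and the completions agree.

(2) The ideal $J\otimes\M$ is nilpotent. By (1), the quotient is a finite product of matrix rings over unit-regular rings.

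(3) Put $D=E/J$. The image $\bar c$ of $c$ in $\M_D$ is nonzero. Choose an idempotent $e\in\M$ of the same rank, and put $f=1\otimes e$. Since $\M_D$ is regular and $\bar c\M_D\cong f\M_D$, we can solve $\bar x\bar c\bar y=f$ in $\M_D$. Choose lifts with $x=fx$ and $y=yf$. Then $xcy$ differs from $f$ by a nilpotent element of the ring $f(E\otimes\M)f$, so it is a unit of that ring. Multiply $x$ by its inverse.
\end{proof}

\begin{defn}
Let $\Lambda$ be an algebra. A \emph{$\Lambda$-object} is an $\M$-module $X$ with a homomorphism $\Lambda\to\End_\M(X)$. We write $\Hom_\Lambda$, $\End_\Lambda$ and $\Aut_\Lambda$ for maps commuting with both $\Lambda$ and $\M$. A $\Lambda$-object $X$ is
\begin{itemize}
\item \emph{elementary} if it is isomorphic to $V\otimes P$, for a finite-dimensional $\Lambda$-module $V$ and an $\M$-module $P$;
\item \emph{of finite type} if it is a finite direct sum of elementary objects;
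\item \emph{tame} if there is a sequence of pairwise orthogonal idempotents $e_i\in\End_\Lambda(X)$ such that each $e_iX$ is elementary and $\sum_i\rk e_i=\dim X$.
\end{itemize}
\end{defn}

In the last case $\sum_i e_i$ converges to $1$. Tameness depends only on the image of $\Lambda$ in $\End_\M(X)$, and it is inherited by subalgebras of this image. Since $\Lambda$-linearity is a $k$-linear condition on the first tensor factor, we have
\[\Hom_\Lambda(V\otimes P,V'\otimes P')=\Hom_\Lambda(V,V')\otimes\Hom_\M(P,P').\]

The point of the definition is that tame objects are not changed by the Frobenius, or indeed by any endomorphism of $\M$. For an algebra endomorphism $T$ of $\M$, let $TX=X\otimes_{\M,T}\M$ be the extension of scalars. This is a functor from $\Lambda$-objects to $\Lambda$-objects.

\begin{lm}\label{lm:T}
If $X$ is a tame $\Lambda$-object, then $TX\cong X$ as $\Lambda$-objects.
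\end{lm}

\begin{proof}
By Theorem~\ref{thm:vN}, $\dim TP$ is a function of $\dim P$. This function on $\R_{\geq0}$ is additive, non-negative and sends $1$ to $1$, so it is the identity. Hence $TP\cong P$, and $T(V\otimes P)=V\otimes TP\cong V\otimes P$.

Let $(e_i)$ witness that $X$ is tame. The $Te_i$ are orthogonal idempotents whose ranks add up to $\dim TX$. Choose isomorphisms $u_i\colon e_iX\to (Te_i)TX$ of $\Lambda$-objects. The series $\sum u_ie_i$ and $\sum u_i^{-1}Te_i$ converge to mutually inverse maps of $\Lambda$-objects.
\end{proof}

Next we show that tameness can be checked approximately.

\begin{lm}\label{lm:approx}
A $\Lambda$-object $X$ is tame if and only if, for every $\varepsilon>0$, it has a decomposition $X=F\oplus Z$ as a $\Lambda$-object with $F$ of finite type and $\dim Z<\varepsilon$.
\end{lm}

\begin{proof}
The condition is clearly necessary. For the converse, choose a maximal family of nonzero orthogonal idempotents in $\End_\Lambda(X)$ with elementary images. Their ranks are summable, so the family is countable and its sum is an idempotent $e\in\End_\Lambda(X)$. Suppose that $Y=(1-e)X$ is nonzero. We will find a nonzero elementary summand of $Y$, contradicting maximality.

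Write $X=F\oplus Z$ with $F$ of finite type and $\dim Z<\dim Y$. Let $\alpha\colon Y\to F$ and $\beta\colon F\to Y$ be the composites of the inclusions and projections. The map $1_Y-\beta\alpha$ factors through $Z$, so it is not invertible. Hence $\beta\alpha$ is not nilpotent, and neither is $\alpha\beta$.

Write $F=\bigoplus_jV_j\otimes P_j$, where the finitely many $V_j$ are indecomposable and pairwise non-isomorphic. The algebras $E_j=\End_\Lambda(V_j)$ are local; let $J_j$ be their radicals. The radical of $\End_\Lambda(\bigoplus V_j)$ is nilpotent, and it consists of the maps whose $j$-th diagonal component lies in $J_j$ for all $j$. Therefore an endomorphism of $F$ is nilpotent if its $j$-th diagonal component lies in $J_j\otimes\End_\M(P_j)$ for all $j$. So this fails for $\alpha\beta$ and some $j$.

Realise $P_j$ as a summand of a free module. The $j$-th diagonal component of $\alpha\beta$ then becomes a matrix over $E_j\otimes\M$, and one of its entries $c$ is not in $J_j\otimes\M$. As an endomorphism of $V_j\otimes\M$, the element $c$ factors through $Y$. By Lemma~\ref{lm:E}(3), so does $1\otimes e'$ for some nonzero idempotent $e'\in\M$. Thus $V_j\otimes e'\M$ is a direct summand of $Y$.
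\end{proof}

Put $\Lambda_q=\Lambda\otimes k[F_q]$. A $\Lambda_q$-object is a $\Lambda$-object together with $q$ automorphisms, which need not commute with each other. The group $\Aut_\Lambda(X)$ carries the bi-invariant metric $\rk(g-h)$. It is complete, because $\End_\Lambda(X)$ is complete and $\rk(g^{-1}-h^{-1})=\rk(g-h)$.

\begin{prop}\label{prop:generic}
Let $X$ be a tame $\Lambda_q$-object. The set of $t\in\Aut_\Lambda(X)$ for which the $\Lambda_{q+1}$-object $(X,t)$ is tame is comeagre.
\end{prop}

\begin{proof}
Let $U_\varepsilon$ be the set of $t$ such that $(X,t)$ has a direct summand of finite type and of codimension $<\varepsilon$. By Lemma~\ref{lm:approx}, it suffices to show that each $U_\varepsilon$ is open and dense.

\emph{Openness.} Let $(X,t)=\bigoplus_j(V_j\otimes P_j)\oplus Z$ be a finite sum with $\dim Z<\varepsilon$. Let $t'=t+r$ be another element of $\Aut_\Lambda(X)$. Fix $j$ and a basis of $V_j$, of cardinality $d_j$. The restriction of $r$ to $V_j\otimes P_j$ consists of $d_j$ maps $P_j\to X$; let $K\subset P_j$ be the intersection of their kernels. The component of $r$ in $V_j\otimes P_j$ consists of $d_j$ maps $X\to P_j$; let $L\subset P_j$ be the sum of their images. The codimension of $K$ and the dimension of $L$ are both at most $d_j\rk r$.

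Let $P_j'$ be a complement of $K\cap L$ in $K$. It has codimension at most $2d_j\rk r$ in $P_j$, and $P'_j\cap L=0$. So there is an idempotent $p_j\in\End_\M(P_j)$ with image $P_j'$ that kills $L$. The idempotent $e=\bigoplus_j(1\otimes p_j)\oplus0_Z$ commutes with $\Lambda_q$ and $t$, and satisfies $re=er=0$. Hence $e$ commutes with $t'$, and $t'=t$ on $eX$. Thus $eX=\bigoplus V_j\otimes P_j'$ is a summand of $(X,t')$ of finite type. Its codimension is at most $\dim Z+2\sum_j d_j^2\rk r$, which is less than $\varepsilon$ when $\rk r$ is small.

\emph{Density.} Let $t_0\in\Aut_\Lambda(X)$ and $0<\delta<\varepsilon$. Write $X=F\oplus Z$ as a $\Lambda_q$-object, with $F=\bigoplus V_j\otimes P_j$ of finite type and $\dim Z<\delta$. Moving small summands of the $P_j$ into $Z$, we may assume that each $\dim P_j$ is an integer multiple of $2^{-N}$ for some $N$. Then $F=V\otimes P$, where $V$ is a finite-dimensional $\Lambda_q$-module and $P$ is generated by a diagonal matrix unit of $M_{2^N}(k)\subset\M$. We have $\End_\M(P)\cong\M$, with the rank scaled by $2^{-N}$. So $\End_\Lambda(F)\cong E\otimes\M$, where $E=\End_\Lambda(V)$.

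Let $a,a'\in\End_\Lambda(F)$ be the compressions of $t_0$ and $t_0^{-1}$ to $F$. Then $r=1-a'a$ factors through $Z$. By Lemma~\ref{lm:E}(2) there is a unit $u=a+yr$ of $\End_\Lambda(F)$, and $\rk(u-a)<\delta$.

For large $s$, choose $b,b'\in E\otimes M_{2^s}(k)\subset\End_\Lambda(F)$ within distance $<\delta$ of $u$ and $u^{-1}$. Then $r'=1-b'b$ has rank $<2\delta$. The finite-dimensional algebra $E\otimes M_{2^s}(k)$ has stable rank one, so it contains a unit $w=b+y'r'$. We get $\rk(w-a)<4\delta$.

Put $t=w\oplus1_Z$. The map $(a\oplus 1_Z)-t_0$ has zero compression to $F$, so its rank is at most $2\dim Z$. Therefore $\rk(t-t_0)<6\delta$. Finally, write $P=k^{2^s}\otimes P'$ using the matrix units of $M_{2^s}(k)$. Both $\Lambda_q$ and $t$ act on $F=(V\otimes k^{2^s})\otimes P'$ through the first factor. So $F$ is an elementary summand of $(X,t)$, and $t\in U_\varepsilon$.
\end{proof}

\section{Invertibility of the Frobenius}\label{sec:frob}

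We now prove Theorem~\ref{B}. The proof is by induction on the degree, and the induction passes from a group to centralisers in it. For this reason we prove the following more general statement.

\begin{thm}\label{thm:invertible}
Let $T$ be an algebra endomorphism of $\M$. For every algebra $\Lambda$ and every tame $\Lambda$-object $X$, the homomorphism
\[T_X\colon\Aut_\Lambda(X)\longrightarrow\Aut_\Lambda(TX)\]
induces an isomorphism on homology.
\end{thm}

The idea is to let two copies of the group act on its tame tuples, one from each side.

\begin{cons}
Let $X$ be a tame $\Lambda$-object and $G=\Aut_\Lambda(X)$. Let $W_q(X)$ be the set of $(g_0,\dots,g_q)\in G^{q+1}$ such that the $\Lambda_q$-object
\[(X,\ g_1g_0^{-1},\dots,g_qg_0^{-1})\]
is tame. These $q$ elements generate the same subgroup as all the $g_ig_j^{-1}$. So deleting entries preserves the condition, and $W(X)$ is a semi-simplicial set with $W_0(X)=G$. The group $G\times G$ acts on it by
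\[(h,h')\cdot(g_0,\dots,g_q)=(hg_0h'^{-1},\dots,hg_qh'^{-1}),\]
since this conjugates each $g_ig_0^{-1}$ by $h$.
\end{cons}

\begin{lm}\label{lm:W}
Let $X$ and $G$ be as above.
\begin{enumerate}
\item The reduced homology of $W(X)$ vanishes.
\item The orbits of $G\times G$ on $W_q(X)$ correspond to the isomorphism classes of tame $\Lambda_q$-objects whose underlying $\Lambda$-object is isomorphic to $X$. The stabiliser of $(1,a_1,\dots,a_q)$ is the diagonal copy of $\Aut_{\Lambda_q}(X,a_1,\dots,a_q)$.
\item The map $W(X)\to W(TX)$ induced by $T$ is bijective on orbits in each degree.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $\sigma=(g_0,\dots,g_q)$ be a simplex. Proposition~\ref{prop:generic}, applied with $t=gg_0^{-1}$, shows that $(\sigma,g)$ is a simplex for a comeagre set of $g\in G$. By Baire's theorem, a single $g$ works for any given finite set of simplices. Appending such a $g$ to the simplices of a reduced cycle gives a chain whose boundary is that cycle, up to sign.

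(2) Every orbit contains a simplex $(1,a_1,\dots,a_q)$. An element $(h,h')$ sends it to another simplex of this form exactly when $h=h'$, and it then conjugates the $a_i$ by $h$. An element of $G$ conjugating one tuple to another is the same thing as an isomorphism between the corresponding $\Lambda_q$-objects.

(3) By Lemma~\ref{lm:T}, $TX\cong X$. So by (2) both sets of orbits are the same set of isomorphism classes, and the map is $Y\mapsto TY$. This is the identity by Lemma~\ref{lm:T} applied to $\Lambda_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invertible}]
For a group homomorphism $f$, let $H_*(f)$ be the homology of the mapping cone of the induced map of bar complexes. It is functorial for commutative squares. We prove by induction on $n\geq0$ that $H_n(T_X)=0$, for all $\Lambda$ and all tame $X$ simultaneously.

Put $G=\Aut_\Lambda(X)$ and $G'=\Aut_\Lambda(TX)$. For each $q$, let $C_{q,*}$ be the mapping cone of the map of bar complexes with coefficients
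\[B_*\big(G\times G;\ \Z W_q(X)\big)\longrightarrow B_*\big(G'\times G';\ \Z W_q(TX)\big).\]
The face maps make $C$ a first quadrant double complex. By Lemma~\ref{lm:W}(1), its total homology is $H_*(T_X\times T_X)$. By parts (2) and (3) of that lemma and Shapiro's lemma, the homology of $C_{q,*}$ is $\bigoplus_YH_*(T_Y)$, where $Y$ runs through the isomorphism classes of tame $\Lambda_q$-objects lying over $X$. We obtain a spectral sequence
\[E^1_{q,j}=\bigoplus_YH_j(T_Y)\ \Longrightarrow\ H_{q+j}(T_X\times T_X).\]
For $q=0$ there is one orbit, and the stabiliser of the vertex $1$ is the diagonal. So $E^1_{0,j}=H_j(T_X)$, and the edge map is induced by the diagonal $\Delta$.

By induction, $E^1_{q,j}=0$ for $j<n$. Hence
\[\Delta_*\colon H_n(T_X)\longrightarrow H_n(T_X\times T_X)\]
is surjective. Let $x\in H_n(T_X)$, let $\iota$ be the inclusion of the first factor, and write $\iota_*x=\Delta_*y$. Applying the first projection gives $x=y$. The composite of $\iota$ with the second projection factors through the identity map of the trivial group, whose mapping cone has no homology. So applying the second projection gives $0=y$. Thus $x=0$.
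\end{proof}

In the language of \cite{RY}, the next statement says that $\Proj(\M)^\simeq$, the groupoid of $\M$-modules under direct sum, is $p$-perfect as far as homology can see.

\begin{cor}\label{cor:frob}
For every $p\geq2$, the Frobenius map $X\mapsto X^{\oplus p}$ of $\Proj(\M)^\simeq$ is a homology equivalence.
\end{cor}

\begin{proof}
On components it is multiplication by $p$ on $\R_{\geq0}$. On automorphism groups it is the map $T_X$, where $\Lambda=k$ and $T$ is the diagonal embedding $\M\to M_p(\M)\cong\M$.
\end{proof}

For the swindle we need to know that the Frobenius is the identity on homology, and not just an isomorphism. This follows by making room in the tensor factors.

\begin{cor}\label{cor:inj}
Let $A$ be a finite-dimensional algebra.
\begin{enumerate}
\item For every algebra endomorphism $T$ of $\M$, the map $\id_A\otimes T$ induces an isomorphism on $H_*(\GL_1(A\otimes\M))$.
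\item If $T$ is induced by an injection $\N\to\N$, this isomorphism is the identity.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $\Lambda=A^{\op}$ act on $A$ by right multiplication. The elementary object $X=A\otimes\M$ has $\End_\Lambda(X)=A\otimes\M$, and $T_X$ is the map in question.

(2) Put $H(I)=H_*(\GL_1(A\otimes\M(I)))$. By (1), this functor sends every injection of countably infinite sets to an isomorphism. Let $f\colon I\to I$ be an injection, and let $J$ be another countably infinite set. The injection $f\sqcup\id_J$ of $I\sqcup J$ restricts to the identity on $J$. Since $H(J)\to H(I\sqcup J)$ is surjective, $H(f\sqcup\id_J)$ is the identity. Since $H(I)\to H(I\sqcup J)$ is injective, $H(f)$ is the identity as well.
\end{proof}

\section{The two Frobenius maps and acyclicity}\label{sec:swindle}

In this section we prove our main theorem. We allow a commutative algebra of coefficients, which will be useful in Section~\ref{sec:cons}.

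\begin{thm}\label{thm:acyclic}
Let $A$ be a finite-dimensional commutative algebra. Then $\GL_m(A\otimes\M)$ is acyclic for every $m\geq1$.
\end{thm}

We first record how a Frobenius map acts when there are no decomposable classes.

\begin{lm}\label{lm:kunneth}
Let $n\geq1$, and let $G$ be a group with $H_j(G)=0$ for $0<j<n$. Let $\mu\colon G\times G\to G$ and $\varphi,\psi\colon G\to G$ be homomorphisms. On $H_n(G)$, the homomorphism $g\mapsto\mu(\varphi(g),\psi(g))$ induces
\[\mu(-,1)_*\,\varphi_*+\mu(1,-)_*\,\psi_*.\]
\end{lm}

\begin{proof}
By the K\"unneth theorem, the two inclusions give an isomorphism $H_n(G)\oplus H_n(G)\to H_n(G\times G)$, whose inverse is given by the two projections.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $G$ be a group with homomorphisms $\oplus,\otimes\colon G\times G\to G$ and $S\colon G\to G$. Assume that:
\begin{enumerate}
\item the maps $g\mapsto g\oplus g$, $\ g\mapsto g\otimes1$ and $g\mapsto1\otimes g$ induce the identity on $H_*(G)$;
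\item the maps $g\mapsto g\oplus1$ and $g\mapsto1\oplus g$ are conjugate;
\item $S(g)=g\oplus S(g\otimes g)$ for all $g\in G$.
\end{enumerate}
Then $G$ is acyclic.
\end{prop}

\begin{proof}
Let $n\geq1$, and assume by induction that $H_j(G)=0$ for $0<j<n$. The two maps in (2) induce the same endomorphism $s$ of $H_n(G)$. By (1) and Lemma~\ref{lm:kunneth}, the Frobenius for $\oplus$ gives $2s=\id$, while the Frobenius $\Phi(g)=g\otimes g$ satisfies $\Phi_*=2\,\id$. Applying Lemma~\ref{lm:kunneth} to (3), we find
\[S_*=s+sS_*\Phi_*=s+2sS_*=s+S_*.\]
Hence $s=0$. Therefore $\id=2s=0$ on $H_n(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
By Theorem~\ref{thm:vN}(3), it is enough to treat $G=\GL_1(A\otimes\M)$. We use the same symbol for an injection $\N\to\N$ and for the induced endomorphism of $A\otimes\M$.

Let $\lambda,\rho\colon\N\to\N$ be injections with disjoint images. The subalgebras $\lambda(\M)$ and $\rho(\M)$ commute, as this holds for their dense matrix subalgebras. Since $A$ is commutative,
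\[g\otimes h=\lambda(g)\rho(h)\]
defines a homomorphism $G\times G\to G$. Let $\sigma(i)=i+1$, and let $e_{ab}$ be the matrix units in the first tensor factor of $\M$. They commute with the image of $\sigma$, so
\[g\oplus h=e_{11}\sigma(g)+e_{22}\sigma(h)\]
also defines a homomorphism $G\times G\to G$.

We check the hypotheses of Proposition~\ref{prop:criterion}. The three maps in (1) are $\sigma$, $\lambda$ and $\rho$, so (1) holds by Corollary~\ref{cor:inj}. Conjugation by $e_{12}+e_{21}$ gives (2).

For (3), give $G$ the metric $d(g,h)=\rk(g-h)$, the rank being taken on the $\M$-module $A\otimes\M$. This metric is bounded, complete and bi-invariant, and
\[d(g\oplus h,\ g\oplus h')=\tfrac12\,d(h,h').\]
The set of homomorphisms $G\to G$ is nonempty and complete for the supremum metric. The operator sending $\varphi$ to the homomorphism $g\mapsto g\oplus\varphi(g\otimes g)$ is a contraction of this set. Its fixed point is the required $S$.
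\end{proof}

\begin{rmk}
Conditions (1) and (2) also hold for the dense subgroup $\bigcup_r\GL_{2^r}(k)$, which is usually not acyclic. Completing the group provides the map $S$. The work of Sections~\ref{sec:tame} and~\ref{sec:frob} was to show that it does not destroy condition (1).
\end{rmk}

\section{Consequences for $K$-theory}\label{sec:cons}

We first finish the proof of Theorem~\ref{A}. Recall that $K_0(\M)=\R$ by Theorem~\ref{thm:vN}.

\begin{cor}\label{cor:K}
For every finite-dimensional commutative algebra $A$ and every $n\geq1$, we have $K_n(A\otimes\M)=0$.
\end{cor}

\begin{proof}
The group $\GL_\infty(A\otimes\M)$ is a directed union of acyclic groups, so it is acyclic. Its $+$-construction is therefore simply connected and acyclic, hence contractible.
\end{proof}

The tensor square is not available over a noncommutative division ring, but Theorem~\ref{B} lets us get around this in finite dimension.

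\begin{cor}\label{cor:division}
Let $D$ be a division ring of finite dimension over its centre. Then $\GL_m(\M_D)$ is acyclic for all $m\geq1$, and $K_n(\M_D)=0$ for all $n\geq1$.
\end{cor}

\begin{proof}
Let $k$ be the centre, so that $\M_D\cong D\otimes\M$ by Lemma~\ref{lm:E}. As before, it suffices to show that $\GL_1(D\otimes\M)$ is acyclic. The algebra $D^{\op}\otimes D$ is a matrix algebra over $k$, so $D^{\op}\otimes D\otimes\M\cong\M$. By Corollary~\ref{cor:inj}(1), the map
\[D\otimes\M\longrightarrow D\otimes(D^{\op}\otimes D\otimes\M),\qquad d\otimes a\mapsto d\otimes1\otimes1\otimes a,\]
induces an isomorphism on the homology of unit groups. It factors through the subalgebra $D\otimes D^{\op}\otimes k\otimes\M$. This subalgebra is isomorphic to $\M$, so its unit group is acyclic.
\end{proof}

Taking for $A$ the dual numbers, we also obtain an additive vanishing result.

\begin{cor}
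If $k$ has characteristic zero, the Hochschild homology $HH_n(\M/\Q)$ vanishes for all $n\geq0$.
\end{cor}

\begin{proof}
Goodwillie's theorem \cite{Gw} states that $K_{n+1}(B,I)\otimes\Q\cong HC_n(B,I)$ for a nilpotent ideal $I$ in a $\Q$-algebra $B$, with cyclic homology taken over $\Q$. Let $B=\M[\epsilon]/(\epsilon^2)$ and $I=(\epsilon)$. As $B\to\M$ is split, $K_{n+1}(B,I)$ is a summand of $K_{n+1}(B)$, which vanishes by Corollary~\ref{cor:K}. The relative cyclic complex is graded by the degree in $\epsilon$, and its part of degree one is the Hochschild complex of $\M$. So $HH_n(\M/\Q)$ is a summand of $HC_n(B,I)=0$.
\end{proof}

\section{The unitary group of an ultrapower}\label{sec:ultra}

We end with a second application of Proposition~\ref{prop:criterion}. Here the Frobenius is the identity on homology for a simpler reason: it is inner on every finitely generated subgroup.

Realise $R$ as the von Neumann algebra completion of $\bigotimes_\N M_2(\mathbb C)$ with respect to the trace. The metric $\|g-h\|_2$ on $\U(R)$ is bounded, complete and bi-invariant. The group $\U(R^\omega)$ is the quotient of $\U(R)^\N$ by the sequences converging to $1$ along $\omega$. In particular, uniformly continuous homomorphisms between finite powers of $\U(R)$ induce homomorphisms between the corresponding powers of $\U(R^\omega)$.

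\begin{thm}\label{thm:ultra}
The group $\U(R^\omega)$ is acyclic.
\end{thm}

\begin{proof}
An injection $\N\to\N$ induces a trace-preserving endomorphism of $R$. Define $\oplus$ and $\otimes$ on $\U(R)$ by the formulas in the proof of Theorem~\ref{thm:acyclic}. These homomorphisms are Lipschitz, and
\[\|g\oplus h-g\oplus h'\|_2=2^{-1/2}\,\|h-h'\|_2.\]
The uniformly continuous endomorphisms of $\U(R)$ form a complete space for the supremum metric. The same contraction as before therefore gives a uniformly continuous $S$ with $S(g)=g\oplus S(g\otimes g)$. Passing to the ultrapower, we obtain conditions (2) and (3) of Proposition~\ref{prop:criterion} for $\U(R^\omega)$.

For condition (1), let $f\colon\N\to\N$ be an injection. Let $x_1,\dots,x_m\in R$ and $\varepsilon>0$. For some $N$, each $x_j$ is within $\varepsilon$ of the tensor product of the first $N$ factors. Choose a finitely supported permutation of $\N$ that agrees with $f$ on $\{1,\dots,N\}$. It acts on $R$ as conjugation by a unitary $w$, and
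\[\|wx_jw^*-f(x_j)\|_2\leq2\varepsilon\qquad\text{for all }j.\]
Now take finitely many elements of $\U(R^\omega)$, and apply this to the $i$-th terms of representing sequences with $\varepsilon=1/i$. We get a unitary in $R^\omega$ that conjugates each of these elements to its image under $f$. Every homology class comes from a finitely generated subgroup, and conjugation acts trivially on homology. So $f$ induces the identity on $H_*(\U(R^\omega))$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{ques}\label{ques}
Is $\U(R)$ acyclic?
\end{ques}

Conditions (2) and (3) hold for $\U(R)$, as we just saw. By the argument of Corollary~\ref{cor:inj}(2), it would therefore suffice to show that every injection $\N\to\N$ induces an isomorphism on $H_*(\U(R))$. Our proof of the analogous statement for $\M$ relies on the density of matrices in the rank metric, which we do not have for $R$.

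\end{document}
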